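\documentclass[aps]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The tricritical width of the rung for solitons trapped in H-shaped potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the symmetry-breaking bifurcation (SBB) of two-dimensional (2D) solitons in an H-shaped potential, made of two parallel troughs and a transverse rung. Numerical work by Hung, Trippenbach, and Malomed showed that the rung converts the SBB from subcritical into supercritical, but the threshold of the conversion was not found. We prove, for the full 2D Gross-Pitaevskii equation with well separated troughs, that among rungs no wider than the troughs there is exactly one tricritical width. It is positive, and exponentially small in the separation, with an explicit exponent and prefactor. Near the SBB, asymmetric solitons are orbitally unstable below this width and stable above it. The proof rests on an exact calculation of the position and direction of the SBB in a 1D coupler with a $\delta$-functional pinning potential. The SBB in that system changes its type once, when the ratio of the pinning strength to the square root of the coupling constant is $\approx 0.244$. We also prove that the critical norm of the 2D solitons is a non-monotonic function of the rung's width. Its minimum lies at a width of the order of the inverse square root of the separation, far from the tricritical point.
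\end{abstract}

\maketitle

\section{Introduction}

Self-attraction can deprive the ground state of a double-well system of its mirror symmetry. This happens through a symmetry-breaking bifurcation (SBB), which is a basic effect both in Bose-Einstein condensates (BECs) and in nonlinear optical couplers \cite{review}. The SBB is \textit{supercritical} if the asymmetric states branch off toward larger values of the norm, and \textit{subcritical} if they branch off toward smaller ones. These cases represent phase transitions of the second and first kinds, and the border between them is a \textit{tricritical point}.

For solitons in the uniform dual-core coupler, the SBB point is known exactly \cite{Wright}, and the bifurcation is subcritical \cite{Akhmediev}. The same type was found for 2D solitons in a pair of parallel troughs \cite{Warsaw}. A lattice \cite{Arik} or a harmonic trap \cite{Chen} acting along the cores can make it supercritical.

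Hung, Trippenbach, and Malomed \cite{HTM} joined the troughs by a rung. Their main result, obtained numerically from the 2D Gross-Pitaevskii equation (GPE), is that the rung makes the SBB supercritical. They also observed that the critical norm first falls and then grows as the rung widens, and ascribed the fall to the change of the SBB type. In addition, they solved a 1D system with a $\delta$-functional coupling. Its SBB is always supercritical, so it does not describe the switch.

Such locally fused couplers were studied further in Refs.~\cite{Li,Harel}. Kumar, Li, and Malomed \cite{Townes} pointed out that a bridge between the cores also creates a local attractive potential, and included it in a quintic model without uniform coupling. A solvable model featuring both types of the SBB was proposed in Ref.~\cite{solvable}, with the nonlinearity confined to two points. Rigorous results on the existence, direction, and stability of the SBB are available for localized double wells \cite{KKSW,KKP,Phan}. Their explicit conclusions for distant wells rely on a pair of linear bound states whose splitting is small compared with the binding energy. In the H-shaped potential this condition fails just where the switch occurs. To our knowledge, the switch has been neither proved nor located.

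The objective of this work is to do both in the full 2D model, for a large separation between the troughs. The mechanism is that a narrow rung acts chiefly as a pinning center for each trough, and the pinning competes with the uniform tunneling across the barrier. We derive the corresponding 1D system with control of the error, and find the direction of its SBB exactly.

The models are introduced in Section II, and the results for 2D solitons are stated in Section III. The 1D system is solved in Section IV. The 2D results are proved in Section V, and Section VI concludes the paper.

\section{The model}

\subsection{The two-dimensional setting}

In the notation of Ref.~\cite{HTM}, the scaled GPE is
\begin{equation}
i\Psi_t=-\tfrac12\nabla^2\Psi+U\Psi-|\Psi|^2\Psi,\qquad N=\iint|\Psi|^2dx\,dy. \label{GPE}
\end{equation}
The potential is $U=-\alpha_1$ in the troughs, $\alpha_2/2<|x|<1+\alpha_2/2$, and in the rung, $|x|<\alpha_2/2$, $|y|<\alpha_3/2$. Elsewhere, $U=0$. We fix any depth $\alpha_1>0$, take the separation $\alpha_2$ large, and let the rung's width range over $0\le\alpha_3\le1$. Solitons are real stationary solutions with the factor $e^{-i\mu t}$, even in $y$. Symmetric ones are also even in $x$.

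Below, $x$ is measured from the inner edge of the right trough. The mirror line is then $x=-\alpha_2/2$, and the right trough is $0<x<1$. Let $\varphi(x)$ be the normalized ground state of $-\partial_x^2-2\alpha_1\mathbf{1}_{(0,1)}$ on the line, with eigenvalue $-\gamma^2$. At $x<0$ it is $\varphi(0)e^{\gamma x}$, where
\begin{equation}
\gamma=\beta\tan\frac\beta2,\quad \beta^2+\gamma^2=2\alpha_1,\quad 0<\beta<\pi,\qquad
\varphi^2(0)=\frac{\gamma\beta^2}{\alpha_1(\gamma+2)}.
\end{equation}
This mode defines the tunneling constant $K$, the pinning strength $\varepsilon$, and the nonlinearity coefficient $g$:
\begin{equation}
K=\gamma\varphi^2(0)e^{-\gamma\alpha_2},\qquad
\varepsilon=c_1\alpha_3,\quad c_1=\alpha_1\!\int_{-\infty}^0\!\varphi^2dx=\frac{\beta^2}{2(\gamma+2)},\qquad
g=\int\varphi^4dx. \label{Keps}
\end{equation}

\subsection{The one-dimensional system}

We consider the stationary equations
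\begin{equation}
\begin{aligned}
\mu u&=-\tfrac12u''-u^3-Kv-\delta(y)(\varepsilon u+\kappa v),\\
\mu v&=-\tfrac12v''-v^3-Ku-\delta(y)(\varepsilon v+\kappa u),
\end{aligned}\label{1D}
\end{equation}
with the norm $N_{\rm 1D}=\int(u^2+v^2)dy$. The 1D model of Ref.~\cite{HTM} is the case $K=\varepsilon=0$. As shown in Section V, the limit of Eq.~(\ref{GPE}) that contains the switch has $\kappa=0$ instead. We retain $\kappa$ at first, in order to check the formulas against the known exact solution.

\subsection{Equations for the bifurcation}

Split the field into its even and odd parts, $p$ and $q$, with respect to the mirror symmetry. Both models then take the form
\begin{equation}
(H_++\lambda)p=2p^3+6pq^2,\qquad (H_-+\lambda)q=2q^3+6p^2q,\qquad n=\|p\|^2+\|q\|^2. \label{pq}
\end{equation}
Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. For Eqs.~(\ref{1D}), $u,v=p\pm q$, $\lambda=-2(\mu+K)$, $N_{\rm 1D}=2n$, and
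\[
H_+=-\partial_y^2-2(\varepsilon+\kappa)\delta(y),\qquad H_-=-\partial_y^2-2(\varepsilon-\kappa)\delta(y)+4K .
\]
The 2D operators are specified in Section V.

Symmetric solitons have $q=0$ and $p=\sqrt n\,\psi$, where
\begin{equation}
(H_++\lambda)\psi=2n\psi^3,\qquad\|\psi\|=1. \label{psi}
\end{equation}
Let $L_\pm=H_\pm+\lambda-6p^2$, and let $\Lambda(n)$ and $w$ be the lowest eigenvalue and eigenfunction of $L_-$. Suppose that $\Lambda$ has a simple zero $n_c$, at which $L_+$ is invertible on functions even in $y$. By the Crandall-Rabinowitz theorem \cite{CR}, exactly one curve of asymmetric solutions branches off there:
\[
q=aw+O(a^3),\qquad (p,\lambda,n)=(p,\lambda,n)_c+a^2(z,\lambda_2,n_2)+O(a^4).
\]
The SBB is supercritical if $n_2>0$ and subcritical if $n_2<0$. Orders $a^2$ and $a^3$ of Eqs.~(\ref{pq}) give
\begin{equation}
L_+z+\lambda_2p=6pw^2,\qquad \lambda_2\|w\|^2=2\!\int\! w^4+12\!\int\! pzw^2,\qquad n_2=\|w\|^2+2\langle p,z\rangle. \label{second}
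\end{equation}

We also need a form of these relations that is regular at $n=0$. Take $\|w\|=1$, and substitute $z=n_2\partial_np+n^{-1/2}(n\zeta-\psi/2)$ and $\lambda_2=n_2\partial_n\lambda+\tilde\lambda$. Since $L_+\psi=-4n\psi^3$, the result is
\begin{gather}
L_+\zeta+\tilde\lambda\psi=6\psi w^2-2\psi^3,\qquad\langle\psi,\zeta\rangle=0,\label{zeta}\\
n_2\,\Lambda'(n_c)=\Gamma\equiv2\!\int\! w^4-6\!\int\!\psi^2w^2+12n\!\int\!\psi\zeta w^2-\tilde\lambda. \label{Gamma}
\end{gather}

\section{Symmetry breaking of two-dimensional solitons}

The results are expressed through functions of a parameter $0\le s<1$:
\begin{equation}
\begin{gathered}
d=1+2s+3s^2+3s^3,\qquad k=\sqrt{(4+5s)/d},\qquad \tau=ks,\\
\hat\varepsilon=\frac{2s}{1+s}\sqrt{\frac{4+5s}{3(1-s)}},\qquad \mathcal N=\frac{8(1-\tau)}{\sqrt{k^2-1}}.
\end{gathered}\label{param}
\end{equation}
They define a decreasing function $\mathcal N(\hat\varepsilon)$ at $0\le\hat\varepsilon<\infty$. Further, $c_*$ denotes the value of $\hat\varepsilon$ at the only root of $Z(s)=1$, with $Z$ given by Eq.~(\ref{Z}) below. It satisfies $0.241<c_*<0.247$.

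Throughout, $o(1)$ refers to $\alpha_2\to\infty$. The letters $c$ and $C$ stand for positive constants that depend only on $\alpha_1$, and $A\asymp B$ means $c\le A/B\le C$.

\medskip
\textbf{Theorem.} \textit{Fix $\alpha_1>0$, and let $\alpha_2$ be sufficiently large. For every $\alpha_3\in[0,1]$, a family of positive symmetric solitons of Eq.~(\ref{GPE}) starts from $N=0$ and reaches its first SBB at a norm $N_{\rm cr}(\alpha_3)$. This SBB is a pitchfork with the following properties.}

\textit{(i) There is a single width $\alpha_3^*$ such that the SBB is subcritical at $0\le\alpha_3<\alpha_3^*$ and supercritical at $\alpha_3^*<\alpha_3\le1$. It is}
\begin{equation}
\alpha_3^*=[c_*+o(1)]\frac{\sqrt K}{c_1}=[c_*+o(1)]\,\frac{2\gamma}{\beta}\sqrt{\frac{\gamma+2}{\alpha_1}}\;e^{-\gamma\alpha_2/2}. \label{main}
\end{equation}

\textit{(ii) Asymmetric solitons close enough to the SBB point are orbitally stable in $H^1$ at $\alpha_3>\alpha_3^*$, and unstable at $\alpha_3<\alpha_3^*$.}

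\textit{(iii) For any fixed $\rho$, as $\alpha_2\to\infty$, the critical norm strictly decreases on $0\le\alpha_3\le\rho\sqrt K$. Uniformly on this interval,}
\begin{equation}
N_{\rm cr}=\frac{\sqrt K}{g}\left[\mathcal N\!\left(\varepsilon/\sqrt K\right)+o(1)\right]. \label{Nnarrow}
\end{equation}
\textit{At $\sqrt K\le\alpha_3\le1$,}
\begin{equation}
c\,\frac{K}{\alpha_3}e^{c\alpha_2\alpha_3^2}\le N_{\rm cr}\le C\,\frac{K}{\alpha_3}e^{C\alpha_2\alpha_3^2}. \label{Nwide}
\end{equation}
\textit{Hence the minimum of $N_{\rm cr}$ over $[0,1]$ is $\asymp K\sqrt{\alpha_2}$, and it is attained only at $\alpha_3\asymp\alpha_2^{-1/2}$.}
\medskip

Thus a sufficiently thin rung leaves the SBB subcritical. Also, in this regime the fall of $N_{\rm cr}$ is not caused by the change of the SBB type. The fall begins at $\alpha_3=0$, passes through $\alpha_3^*$, and ends at an exponentially larger width. It is an effect of the pinning, which compresses the soliton. The later growth is due to the tunneling along the rung.

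For $\alpha_1=1$ one has $\beta\approx1.177$ and $\gamma\approx0.785$, so the leading term in Eq.~(\ref{main}) is $\approx0.54\,e^{-0.392\alpha_2}$. At $\alpha_2=4$ it equals $0.11$. This agrees with Ref.~\cite{HTM}, where the SBB is subcritical at $\alpha_3=0$ and supercritical at $\alpha_3=0.25$ and $0.5$. The comparison is only indicative, because the theorem does not say how large $\alpha_2$ must be. At $\alpha_2=1$ the leading term, $0.37$, exceeds the numerical upper bound $0.25$, so the asymptotic formula should not be used for so thin a barrier.

\section{The one-dimensional system: the exact solution}

\subsection{Symmetric solitons and the bifurcation point}

The symmetric solution of Eqs.~(\ref{1D}) is
\begin{equation}
p=\eta\,{\rm sech}(\eta|y|+\xi_0),\qquad \eta=\sqrt\lambda,\qquad \tau\equiv\tanh\xi_0=\frac{\varepsilon+\kappa}{\eta},\qquad N_{\rm 1D}=4\eta(1-\tau). \label{sym}
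\end{equation}
At the point under consideration we rescale $\eta$ to $1$ and work on the half-line $\xi=\eta y>0$. Write $S={\rm sech}(\xi+\xi_0)$ and $T=\tanh(\xi+\xi_0)$.

The decaying solution of $L_+f=0$ is $f=S'$. It violates the boundary condition $f'+\tau f=0$, since $S''+\tau S'=-S^3$ at $\xi=0$. Hence $L_+$ is invertible on even functions. It has exactly one negative eigenvalue, because $L_+p=-4p^3$, while $S'$ has no zeros at $\xi>0$. Together with $dn/d\lambda>0$, this shows that the linearization of Eqs.~(\ref{psi}) with respect to $(\psi,\lambda)$ is invertible on even functions. The same holds at $n=0$ if $\varepsilon+\kappa>0$, where $\psi$ is the linear bound state.

As in the uniform coupler \cite{Wright}, the zero mode of $L_-$ obeys a P\"oschl-Teller equation,
\begin{equation}
w''=(k^2-6S^2)w,\qquad w'(0)=-\theta w(0),\qquad k^2=1+\frac{4K}{\eta^2},\quad\theta=\frac{\varepsilon-\kappa}{\eta}. \label{PT}
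\end{equation}
The decaying solution with $w(0)=1$ is
\begin{equation}
w=e^{-k\xi}\frac{W(T)}{W(\tau)},\qquad W(T)=3T^2+3kT+k^2-1 .
\end{equation}
It is positive, so a zero mode is always the ground state of $L_-$. The boundary condition becomes
\begin{equation}
\theta=k-\frac{3(1-\tau^2)(2\tau+k)}{W(\tau)}. \label{bc}
\end{equation}

For $\kappa=0$ and $K>0$ we have $\theta=\tau$, and Eq.~(\ref{bc}) reads $k^3+2\tau k^2+(3\tau^2-4)k+3\tau^3-5\tau=0$. Setting $s=\tau/k\in[0,1)$ gives $k^2=(4+5s)/d$, and
\begin{equation}
1-\tau^2=\frac{(1+2s)(1-s^2)}{d},\quad k^2-1=\frac{3(1+s)(1-s^2)}{d},\quad 4-k^2=\frac{3s(1+2s)^2}{d},\quad W(\tau)=\frac{3(1+s)(1+2s)^2}{d}. \label{rational}
\end{equation}
Since $\eta^2=4K/(k^2-1)$, we obtain $\varepsilon/\sqrt K=\hat\varepsilon(s)$ and $N_{\rm 1D}=\sqrt K\,\mathcal N$, as in Eqs.~(\ref{param}). The function $\hat\varepsilon(s)$ grows from $0$ to $\infty$ with a positive derivative. Therefore $\Lambda(n)$, which tends to $4K$ as $n\to0$, has exactly one zero for each $\varepsilon\ge0$.

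As $s$ grows, $k$ decreases from $2$ to $1$, while $d\tau/ds=P_0/(2kd^2)>0$, where $P_0=8+23s+20s^2+3s^3$. From $\mathcal N^2=64(1-\tau)(1+2s)/[3(1+\tau)(1+s)]$ we find
\begin{equation}
\frac{d\ln\mathcal N^2}{ds}=\frac{kd(1-s)-P_0}{kd(1+2s)(1-s^2)}<0, \label{Ndecr}
\end{equation}
because $kd\le2d<P_0$. In particular, $\mathcal N\approx8/\sqrt3-3\hat\varepsilon$ for weak pinning, and $\mathcal N\approx4/\hat\varepsilon$ for strong pinning.

\subsection{The direction of the bifurcation}

In this subsection all integrals, including $n$, are taken over $\xi>0$, so that $dn/d\lambda=1/2$. In Eqs.~(\ref{second}) put $z=z_0+\lambda_2\partial_\lambda p$, with $L_+z_0=6pw^2$ and $z_0'(0)=-\tau z_0(0)$. Define
\[
b=12\!\int\! p\,\partial_\lambda p\,w^2-\!\int\! w^2=-\|w\|^2\frac{d\Lambda}{d\lambda},\qquad
\mathcal A=-\!\int\! w^4-6\!\int\! pz_0w^2 .
\]
Because $L_+\partial_\lambda p=-p$, we have $\int w^2+2\int pz_0=-b$, and Eqs.~(\ref{second}) yield
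\begin{equation}
\lambda_2=\frac{2\mathcal A}{b},\qquad n_2=\frac{\mathcal A-b^2}{b}. \label{n2}
\end{equation}

Both coefficients can be found without solving for $z_0$. To this end, introduce $G$ by $S^2G=w'^2+(6S^2-k^2)w^2$. Equation (\ref{PT}) implies
\begin{equation}
(S^2G)'=-12S^2Tw^2,\qquad\text{i.e.,}\qquad G'=2T(G-6w^2). \label{G}
\end{equation}
Explicitly, $G=e^{-2k\xi}V(T)/W^2(\tau)$, with
\[
V=18T^4+36kT^3+27k^2T^2+6k(k^2+2)T+3(k^2+2).
\]

\subsubsection{The coefficient $b$}

Equation (\ref{sym}) gives $12p\,\partial_\lambda p=6S^2-6[\xi-\tau/(1-\tau^2)]S^2T$. We multiply this by $w^2$, use Eq.~(\ref{G}), and integrate by parts. With $\int w'^2=\theta+\int(6S^2-k^2)w^2$, the result is
\begin{equation}
b=(k^2-1)M+\tfrac12\left[\tau G(0)-\theta\right],\qquad M=\int w^2 . \label{bgen}
\end{equation}
The Wronskian of $w$ and $\partial_kw$ shows that $2kM$ is the $k$-derivative of the right-hand side of Eq.~(\ref{bc}):
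\[
2kM=1+\frac{3(1-\tau^2)(3\tau^2+4k\tau+k^2+1)}{W^2(\tau)} .
\]
For $\kappa=0$, Eqs.~(\ref{rational}) give $2kM=P_0/[3(1+s)(1+2s)^2]$ and $G(0)=(2+7s)/(1+2s)$. Hence
\begin{equation}
b=\frac{P_1}{2kd(1+2s)^2}>0,\qquad P_1=8+27s+45s^2+55s^3+30s^4-3s^5. \label{b}
\end{equation}
In particular, the zero of $\Lambda$ is simple.

\subsubsection{The coefficient $\mathcal A$}

Write $z_0=Sh$, so that $h'(0)=0$. Multiplying the equation for $z_0$ by $S'$ and integrating from $\xi$ to infinity gives $Th'-S^2h=G/2$. Thus $S^2(0)h(0)=-G(0)/2$ and $(h/T)'=G/(2T^2)$. For $\tau>0$, two integrations by parts, with $S^2/T^2=-(1/T)'$, lead to
\[
12\!\int\! pz_0w^2=-\!\int(S^2G)'\frac hT=-\frac{G^2(0)}{2\tau}+\!\int\!\frac{S^2G^2}{2T^2}=\!\int\!\frac{GG'}{T}=2\!\int(G^2-6Gw^2).
\]
The case $\tau=0$ follows by continuity. Consequently,
\begin{equation}
\mathcal A=\frac1{W^4(\tau)}\int_0^\infty e^{-4k\xi}\left(6VW^2-W^4-V^2\right)d\xi .
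\end{equation}

The integrand is a total derivative up to one term. Indeed, comparing powers of $T$ verifies the identity
\begin{equation}
6VW^2-W^4-V^2=4kR-(1-T^2)\frac{dR}{dT}+\sigma T,\qquad \sigma=-\tfrac{72}{5}k(k^2-1)^2(4-k^2),
\end{equation}
where
\begin{align*}
5R={}&405T^7+1620kT^6+27(104k^2+1)T^5+648k(4k^2+1)T^4+(1314k^4+1206k^2+315)T^3\\
&+k(342k^4+882k^2+396)T^2+(12k^6+414k^4+54k^2-75)T\\
&+(-5k^8+122k^6+339k^4-376k^2-80)/(4k).
\end{align*}
Integrating the last term by parts once, we arrive at
\begin{gather}
\mathcal A=\frac{1}{W^4(\tau)}\left\{R(\tau)+\sigma\left[\frac{\tau}{4k}+\frac{(1-\tau^2)\Theta}{16k^2}\right]\right\},\label{Agen}\\
\Theta=\int_0^\infty\frac{e^{-r}\,dr}{[\cosh(r/4k)+\tau\sinh(r/4k)]^2}.\label{Theta}
\end{gather}

As a check, take the model of Ref.~\cite{HTM}, with $k=1$ and $\theta=-\tau$. Equation (\ref{bc}) gives $\tau^2=1/3$, and Eqs.~(\ref{bgen}) and (\ref{Agen}) give $b=3\tau$ and $\mathcal A=12\tau$. By Eqs.~(\ref{n2}), the ratio of the slopes $dN_{\rm 1D}/d\eta$ of the asymmetric and symmetric branches is $1-b^2/\mathcal A=1-\sqrt3/4$. The exact branches of that model, $N_{\rm 1D}=4\eta-2\sqrt{\eta^2+1}$ and $N_{\rm 1D}=4(\eta-1)$, have this ratio at $\eta=\sqrt3$.

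For $\kappa=0$, substitution of $\tau=ks$ and Eqs.~(\ref{rational}) gives
\begin{align*}
\frac{kR(\tau)}{W^4(\tau)}&=\frac{128+1232s+4887s^2+9438s^3+9475s^4+4020s^5-20s^6}{20(1+2s)^6},\\
\frac{k\sigma}{W^4(\tau)}&=-\frac{24s(4+5s)(1-s)^2}{5(1+2s)^6}.
\end{align*}
Therefore
\begin{equation}
\mathcal A=\frac{P_2-6s(1-s)^3(1+s)\Theta}{20k(1+2s)^5},\qquad P_2=128+976s+2839s^2+3832s^3+1955s^4-10s^5. \label{A}
\end{equation}
Both $\tau$ and $1/k$ grow with $s$. Hence $\Theta$ decreases, and $2/3\le\Theta<1$, the lower value being the limit at $s=1$. It follows that $\mathcal A>0$ and $\lambda_2>0$.

\subsection{The tricritical point}

By Eqs.~(\ref{n2}), (\ref{b}), and (\ref{A}), the SBB at $\kappa=0$ is subcritical if $Z<1$ and supercritical if $Z>1$, where
\begin{equation}
Z(s)\equiv\frac{\mathcal A}{b^2}=\frac{kd^2\left[P_2-6s(1-s)^3(1+s)\Theta\right]}{5(1+2s)P_1^2}. \label{Z}
\end{equation}
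The end values are $Z(0)=4/5$, which recovers the subcritical SBB of the uniform coupler, and $Z(1)=2$.

We now prove that $Z'>0$. Let $Df=(1+2s)f'/f$, the prime standing for $d/ds$, and write
\[
5Z=\sqrt{4+5s}\;d^{-1/2}\left(\frac{P_1}{d}\right)^{-2}\frac{P_2}{1+2s}\,(1-sj),\qquad j=\frac{6(1-s)^2(1-s^2)\Theta}{P_2}.
\]
Clearly, $D\sqrt{4+5s}\ge5/8$. The following three expressions are nonnegative on $[0,1]$:
\begin{align*}
17d-3(1+2s)d'&=(1-s)(11+15s+3s^2),\\
5(1+2s)P_2'-38P_2&=16+1062s+6378s^2+8444s^3+3660s^4-120s^5,\\
8P_1d-5(1+2s)(P_1'd-P_1d')&=9+24s+54s^2+90s^3+93s^4+126s^5+117s^6+108s^7+108s^8 .
\end{align*}
They give, respectively, $Dd\le17/3$, $DP_2\ge38/5$, and $D(P_1/d)\le8/5$. Finally, $j$ decreases and $0\le j\le6/P_2$, so
\[
D(1-sj)\ge-\frac{6(1+2s)}{P_2-6s}\ge-\frac3{64}.
\]
Adding up these bounds,
\begin{equation}
DZ\ge\frac58-\frac{17}6-\frac{16}5+\frac{38}5-2-\frac3{64}>0.14 .
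\end{equation}

Thus $Z=1$ has exactly one root $s_*$, and the root is simple. Using only $2/3\le\Theta<1$ in Eq.~(\ref{Z}), one finds $Z(0.103)<0.999$ and $Z(0.105)>1.001$. Hence $0.103<s_*<0.105$ and $0.241<c_*<0.247$. The SBB of system (\ref{1D}) with $\kappa=0$ is subcritical at $\varepsilon<c_*\sqrt K$ and supercritical at $\varepsilon>c_*\sqrt K$.

\section{The passage to two dimensions}

\subsection{Reduction to the 1D system}

We work in the half-plane $x>-\alpha_2/2$. Let $\mathsf H_\pm$ be the operator $-\nabla^2+2U$ with the Neumann ($+$) or Dirichlet ($-$) condition on the mirror line. Let $\mathsf h_\pm=-\partial_x^2-2\alpha_1\mathbf 1_{(0,1)}$ carry the same conditions, with normalized ground states $\varphi_\pm$ and eigenvalues $e_\pm$.

The elementary matching conditions give $e_\pm=-\gamma^2+O(K)$ and $\varphi_\pm\to\varphi$ in $L^2\cap L^4$, with a uniform spectral gap above $e_\pm$. Green's identity, $(e_--e_+)\langle\varphi_+,\varphi_-\rangle=(\varphi_+\varphi_-')|_{x=-\alpha_2/2}$, then gives
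\begin{equation}
e_--e_+=4K[1+o(1)]. \label{split}
\end{equation}

For a scale $0<\ell\le1$, put $Y=\ell y$, and write the field on the two sides of the mirror line as $\ell(p\pm q)$. The stationary GPE becomes Eqs.~(\ref{pq}), with
\[
H_\pm=\ell^{-2}(\mathsf H_\pm-e_+),\qquad\lambda=\ell^{-2}(e_+-2\mu),\qquad N=2\ell n .
\]
We use the form domains $X_\pm$ of these operators, with the norms
\[
\|f\|_\pm^2=\|f\|^2+\|f_Y\|^2+\ell^{-2}\langle f,(\mathsf h_\pm-e_\pm)f\rangle .
\]
These dominate the $H^1$ norm uniformly. In terms of $\omega=\alpha_3/\ell$,
\begin{equation}
\langle f,H_\pm f\rangle=\|f\|_\pm^2-\|f\|^2+\frac{e_\pm-e_+}{\ell^2}\|f\|^2-\mathcal V[f],\qquad
\mathcal V[f]=\frac{2\alpha_1}{\ell^2}\int_{|Y|<\omega\ell^2/2}\int_{x<0}f^2dx\,dY. \label{form}
\end{equation}

Decompose $f=\varphi_\pm(x)F(Y)+f^\perp$, with $f^\perp$ orthogonal to $\varphi_\pm$ at every $Y$. Then $\|f\|_\pm^2=\|F\|^2_{H^1}+\|f^\perp\|_\pm^2$. The gap of $\mathsf h_\pm$ gives $\|f^\perp\|\le C\ell\|f\|_\pm$. The inequalities $\|f\|_{L^4}^2\le C\|f\|\|f\|_{H^1}$ and $\int f^2dx\le\|f\|\|f_Y\|$ therefore imply
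\[
\|f^\perp\|_{L^4}^2+\sup_Y\int (f^\perp)^2dx\le C\ell\|f\|_\pm^2 .
\]
Also, $|F(Y)-F(0)|\le|Y|^{1/2}\|F'\|$, and $\partial_\omega\mathcal V$ is $\alpha_1$ times the sum of $\int_{x<0}f^2dx$ over the two lines $Y=\pm\omega\ell^2/2$.

Now let $\alpha_2\to\infty$ and $\ell\to0$, with $\omega$ bounded. The preceding estimates show that, uniformly on bounded sets of $X_\pm$,
\begin{equation}
\begin{gathered}
\|f\|^2=\|F\|^2+o(1),\qquad \int f_1f_2f_3f_4=g\!\int\! F_1F_2F_3F_4+o(1),\\
\mathcal V=2c_1\omega F^2(0)+o(1),\qquad\partial_\omega\mathcal V=2c_1F^2(0)+o(1).
\end{gathered}\label{limit}
\end{equation}

Regard Eqs.~(\ref{psi}), the eigenvalue problem for $L_-$, and Eqs.~(\ref{zeta}) as equations for maps from $X_\pm$ to the dual spaces. By Eqs.~(\ref{form}) and (\ref{limit}), they differ by $o(1)$ from a decoupled problem. This holds in $C^1$ with respect to the unknowns, $n$, and $\omega$. The decoupled problem consists of $f^\perp=0$ and the corresponding equations of the 1D system, with parameters $(K/\ell^2,\varepsilon/\ell,\kappa=0)$ and nonlinearity $g$. (For $L_-$ we require $K/\ell^2$ to be bounded.)

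The implicit function theorem therefore continues any compact family of nondegenerate 1D solutions to the 2D problem. The continuation is unique in a neighborhood of a fixed size, and it converges in $C^1$ with respect to $(n,\omega)$. Coercivity of a quadratic form on the complement of an eigenfunction persists as well. In particular, the continued $\psi$ and $w$ are ground states of $H_+-2n\psi^2$ and $L_-$, hence they are positive.

\subsection{Narrow rungs}

Fix $\rho$, and let $\alpha_3\le\rho\sqrt K$ and $0<N\le8\sqrt K/g$. First choose $\ell=N+\alpha_3$. The point $(n,\omega)$ then lies on the compact segment $2n+\omega=1$, along which the solution (\ref{sym}) of Eqs.~(\ref{psi}) is nondegenerate in the even class. This produces the symmetric family down to $N=0$, also for $\alpha_3=0$.

Apart from the shift $(e_--e_+)/\ell^2$, the operator $L_-$ is bounded from below uniformly. By Eq.~(\ref{split}), there is thus $\delta_0>0$ such that $\Lambda>0$ whenever $N+\alpha_3\le\delta_0\sqrt K$.

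In the rest of the region choose $\ell=\sqrt K$. The two scales are comparable there, so the solutions coincide by local uniqueness. The parameters $(n,\omega)$ range over a compact set that avoids the origin, and $\Lambda$ and $\Gamma$ converge in $C^1$ to their 1D counterparts.

According to Section IV, the limiting $\Lambda$ has exactly one zero for each $\omega$. It is simple and lies at $2gn=\mathcal N(c_1\omega)\le8/\sqrt3$. Hence the 2D function $\Lambda$ also has exactly one zero, $n_c(\omega)$, which converges in $C^1$. Together with Eq.~(\ref{Ndecr}), this proves Eq.~(\ref{Nnarrow}) and the decrease of $N_{\rm cr}$.

The function $\Gamma(n_c(\omega),\omega)$ converges in $C^1$ too. Its limit is $1-Z$ times a smooth positive factor, so it has a single, simple zero, at $c_1\omega=c_*$. For $\rho>c_*/c_1$ it follows that $n_2$ changes its sign exactly once on $[0,\rho\sqrt K]$, from negative to positive, at the width (\ref{main}). Moreover, $\lambda_2>0$ on this interval, as in the 1D limit.

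\subsection{Linear modes for wider rungs}

It remains to exclude further switches up to $\alpha_3=1$. We now take $\ell=\alpha_3\in(0,1]$. Let $\psi_\pm$ be the normalized ground states of $\mathsf H_\pm$, with eigenvalues $E_\pm$. Let $\chi$ be the normalized ground state of $\mathsf k=-\partial_y^2-2\alpha_1\mathbf 1_{|y|<\alpha_3/2}$, with eigenvalue $-\gamma_3^2$. Note that $\gamma_3\le\gamma$. Put $r_\pm^2=-E_\pm-\gamma_3^2$ and $f_\pm=\psi_\pm|_{x=0}$.

We claim that the following holds for large $\alpha_2$, uniformly in $\alpha_3$:

(a) The modes $\psi_\pm$ exist and are bounded in $X_\pm$, and $\alpha_3^{-2}(\mathsf H_\pm-E_\pm)$ is uniformly coercive in $X_\pm$ on their orthogonal complements.

(b) In the variables $(x,Y)$, $\|\psi_+-\psi_-\|=o(1)$, $J\equiv\int\psi_+^4\asymp1$, and $\langle f_+,\chi\rangle\ge c$.

(c) $r_\pm\ge c$ and $c\alpha_3^2-CK\le\gamma-r_\pm\le C\alpha_3^2+CK$.

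It suffices to verify this along sequences with $\alpha_2\to\infty$ and $\alpha_3$ convergent.

If $\alpha_3\to0$, we apply Eqs.~(\ref{form}) and (\ref{limit}) with $\omega=1$, omitting the constant shift. The limit is the $\delta$-well, which gives (a), along with
\[
\psi_\pm\to\varphi(x)\sqrt{c_1}\,e^{-c_1|Y|},\qquad E_\pm=e_\pm-\alpha_3^2[c_1^2+o(1)].
\]
Further, $\chi\to\sqrt{\alpha_1}e^{-\alpha_1|Y|}$ and $\gamma_3=\alpha_1\alpha_3[1+o(1)]$. This gives (b). It also gives (c), since $c_1<\alpha_1$.

If $\alpha_3$ has a positive limit, consider the operator $\mathsf H_T$ on the plane with one trough and a semi-infinite rung of that width. Far from the junction the potential is that of a trough, of a rung, or zero, so the essential spectrum lies in $[-\gamma^2,\infty)$. The trial function $\varphi(x)e^{-\epsilon|y|}$ with small $\epsilon$ has energy below $-\gamma^2$. Hence $\mathsf H_T$ has a simple isolated lowest eigenvalue $E_T$, with a positive eigenfunction $\psi_T$. Comparison with the separable potential of a trough plus an infinite rung yields
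\begin{equation}
-\gamma^2-\gamma_3^2<E_T<-\gamma^2 . \label{ET}
\end{equation}

Take a partition $\phi_1^2+\phi_2^2=1$, with $\phi_1=1$ at $x>-\alpha_2/6$, $\phi_1=0$ at $x<-\alpha_2/3$, and derivatives $O(1/\alpha_2)$. On the support of $\phi_2$ the potential is that of the rung, whose energy is at least $-\gamma^2$. The IMS localization formula \cite{CFKS} then gives, with $c'>0$ determined by the gap of $\mathsf H_T$,
\[
\langle f,\mathsf H_\pm f\rangle\ge(E_T+c')\|f\|^2-c'\langle\phi_1f,\psi_T\rangle^2-o(1)\|f\|^2_{H^1}.
\]
Combined with the trial function $\phi_1\psi_T$, this shows that $E_\pm\to E_T$ and $\psi_\pm\to\psi_T$, with a uniform gap above $E_\pm$. Statements (a) and (b) follow, and (c) follows from Eq.~(\ref{ET}). In both cases, the $H^1$ bound and the convergence in $L^2$ imply convergence in $L^4$ and convergence of the traces $f_\pm$.

Next we estimate the splitting $\Delta=E_--E_+$. At $x<0$ the potential depends only on $y$, so the variables separate. With $\mathsf r_\pm=(\mathsf k-E_\pm)^{1/2}$, Green's identity gives
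\begin{equation}
\Delta\,\langle\psi_+,\psi_-\rangle=\langle f_+,\mathsf Bf_-\rangle,\qquad
\mathsf B=\frac{\mathsf r_-}{\cosh(\alpha_2\mathsf r_+/2)\sinh(\alpha_2\mathsf r_-/2)} .
\end{equation}
The operator $\mathsf B$ is a positive decreasing function of $\mathsf k$. Its norm is therefore its eigenvalue on $\chi$, and $\|\mathsf B\|\asymp e^{-\alpha_2(r_++r_-)/2}$. By (b),
\[
\|\mathsf B\|\left[\langle f_+,\chi\rangle^2-\|f_+\|\,\|f_+-f_-\|\right]\le\langle f_+,\mathsf Bf_-\rangle\le C\|\mathsf B\| ,
\]
so $\Delta\asymp\|\mathsf B\|$. Using (c) and $\alpha_2K\to0$, we conclude that
\begin{equation}
cKe^{c\alpha_2\alpha_3^2}\le\Delta\le CKe^{C\alpha_2\alpha_3^2},\qquad\Delta\le Ce^{-c\alpha_2}. \label{Delta}
\end{equation}

\subsection{The bifurcation for wider rungs}

Let $\rho\sqrt K\le\alpha_3\le1$. By Eqs.~(\ref{Delta}), $\Delta/\alpha_3^2\le C/\rho^2$ at $\alpha_3\le\alpha_2^{-1/2}$, and $\Delta/\alpha_3^2\le C\alpha_2e^{-c\alpha_2}$ at larger widths. So this ratio is uniformly small once $\rho$ is fixed large enough. We can then use the two-mode expansion known for localized double wells \cite{KKSW,KKP}, the required uniformity being supplied by (a) and (b).

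By (a), the implicit function theorem applies at $n=0$ and covers an interval $0\le n\le n_0$ that does not depend on $\alpha_2$ and $\alpha_3$. It gives $\psi=\psi_++O(n)$ and $w=\psi_-+O(n)$, with bounded $\partial_n\psi$ and $\zeta$. Project Eq.~(\ref{psi}) and Eq.~(\ref{zeta}) onto $\psi$, and use
\[
\Lambda'=\partial_n\lambda-6\int\partial_n(n\psi^2)w^2 .
\]
Up to errors $O(n)+o(1)$, we obtain
\begin{equation}
\partial_n\lambda=2J,\qquad\Lambda'=-4J,\qquad\tilde\lambda=4J,\qquad\Gamma=2J-6J-4J=-8J .
\end{equation}

Reduce $n_0$ so that these errors are small compared with $J$, and then choose $\rho$. Since $\Lambda(0)=\Delta/\alpha_3^2$, the function $\Lambda$ has exactly one zero on $[0,n_0]$, with $n_c\asymp\Delta/\alpha_3^2$. There $L_+$ is negative on $\psi$ and coercive on its orthogonal complement, so it is invertible and has one negative eigenvalue. Equation (\ref{Gamma}) gives $n_2\approx2>0$, and $\lambda_2\approx8J>0$. Thus the SBB is supercritical in the whole interval, which completes the proof of (i).

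Furthermore, $N_{\rm cr}=2\alpha_3n_c\asymp\Delta/\alpha_3$, so Eqs.~(\ref{Delta}) yield Eq.~(\ref{Nwide}). On $[\sqrt K,\rho\sqrt K]$ the same bounds follow from Eq.~(\ref{Nnarrow}). At $\alpha_3\le\sqrt K$ one has $N_{\rm cr}\asymp\sqrt K\gg K\sqrt{\alpha_2}$, so the minimum of $N_{\rm cr}$ is governed by Eq.~(\ref{Nwide}). This proves (iii).

\subsection{Stability}

We use the criterion of Grillakis, Shatah, and Strauss \cite{GSS}. Consider a smooth family of positive solitons for which $-\nabla^2+2U-2\mu-6\Psi^2$ has one negative eigenvalue, with the rest of its spectrum positive and separated from zero. Such solitons are orbitally stable if $dN/d\mu<0$, and unstable if $dN/d\mu>0$.

First restrict the problem to functions even in $y$. At the SBB point the operator is proportional to $L_+\oplus L_-$, which has one negative eigenvalue and a simple zero one. Along the asymmetric branch, which remains positive for small $a$, the zero eigenvalue becomes $-2a^2\lambda_2\,d\Lambda/d\lambda+o(a^2)$ \cite{CR2}. This is positive, because $\lambda_2>0$ and $d\Lambda/d\lambda<0$. The criterion thus applies, and $dN/d\mu$ has the sign of $-n_2$. This proves the instability at $\alpha_3<\alpha_3^*$.

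For the stability at $\alpha_3>\alpha_3^*$, the operators $L_\pm$ must also be positive on functions odd in $y$. For wider rungs this follows from (a). For narrow ones, $\varepsilon/\sqrt K\ge c_*/2$, so $\tau$ is separated from zero. In the 1D limit, the decaying solution $-S'$ of $L_+f=0$ is then positive on the closed half-line. By Sturm's theorem, $L_+$ and $L_-=L_++4K$ are strictly positive on odd functions, and Eqs.~(\ref{limit}) carry this over to the 2D problem. This proves (ii).

\section{Conclusion}

We have proved that the rung of the H-shaped potential changes the order of the symmetry-breaking transition of 2D solitons, and have found where it does so. For well separated troughs the change occurs exactly once in $0\le\alpha_3\le1$, at the width (\ref{main}). It is governed by the ratio of the pinning to the square root of the uniform tunneling constant. The critical norm is given by Eq.~(\ref{Nnarrow}) for narrow rungs, and has its minimum at $\alpha_3\asymp\alpha_2^{-1/2}$. The 1D criterion (\ref{Z}) is exact for any $K>0$ and $\varepsilon\ge0$, so it also applies directly to dual-core waveguides with a defect.

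The 2D results require a large separation, for which no explicit lower bound has been obtained, and they concern the vicinity of the SBB point. The tricritical curve for moderate separations, rungs wider than the troughs, and the global shape of the asymmetric branches remain to be studied. The same is true of the two-rung configuration proposed in Ref.~\cite{HTM}.

\end{document}
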